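# A Short Convergence Proof for the Adaptive Proximal Inexact Gradient Framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Fan, Jiang, and Liu on the adaptive proximal inexact gradient (APIG) framework. The theorem asserts an $\mathcal O(\epsilon^{-2})$ iteration complexity for nonconvex composite problems, and an $\mathcal O(1/N)$ rate for convex problems under absolute or relative gradient errors. We use the line search only to bound the stepsizes and the sum of the squared steps. Both convex rates then follow from one inequality that involves neither the line search nor the function errors. The original proof of the convex rates needs the whole objective to be level-bounded, although only its smooth part is assumed to be. A separate finite-length argument closes this gap and shows that no level-boundedness is required.

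## I. Background and Introduction

This paper concerns the composite problem

$$
\min_{x\in\mathbb R^n}\ \{F(x):=f(x)+h(x)\}, \tag{1}
$$

in which $f:\mathbb R^n\to\mathbb R$ is continuously differentiable and $h$ is proper, closed, and convex. If only an approximation $g^i$ of $\nabla f(x^i)$ is affordable, a natural iteration is

$$
x^{i+1}=\operatorname{prox}_{\lambda_i h}(x^i-\lambda_i g^i). \tag{2}
$$

The APIG framework of Fan, Jiang, and Liu [1] selects $\lambda_i$ by a line search (LS) in which the function values are inexact as well. Their main result [1, Theorem 1] has three parts: a nonconvex complexity bound, a convex rate under absolute gradient errors (Case I), and a convex rate under relative errors (Case II).

### A. Prior Works

**Constant stepsizes.** The usual convex analysis telescopes a one-step inequality that compares $x^{i+1}$ with a minimizer [2]. The work [3] extended it to summable gradient errors with $\lambda_i\equiv1/L$, bounding the distance to a minimizer by solving a quadratic inequality. We borrow this device in Case I. In Case II we telescope the reciprocals of the optimality gaps, as in the classical analysis of gradient descent [4, Section 2.1.5].

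**Adaptive stepsizes.** With exact gradients, the works [5] and [6] combined sufficient decrease with quasi-Fejér estimates, in which a term of the order of the squared step is harmless because it is summable. Salzo [6] also treated several LS rules through a common one. These works are the closest to ours in method, and both ideas are theirs. For $h=0$, line searches with inexact information were analyzed in [7]–[9].

The only proof we know for the APIG framework is that of [1]. It prepares three lemmas and a proposition, and then treats the two convex cases by different inequalities. Its Case I starts from the inexact LS condition, so the function errors must be carried through the convex analysis. Its Case II invokes a recurrence lemma from [10]. Table I compares that proof with ours.

**Length of descent sequences.** Bounded sequences with sufficient decrease and relative subgradient errors have finite length under the Kurdyka–Łojasiewicz (KŁ) property and a continuity condition [11]. Without the KŁ property, finite length is known for bounded self-contracted curves [12]–[14], which cover the exact proximal gradient iterates of [15]. The relative errors allowed in [1] need not preserve self-contractedness. Appendix B borrows two ideas from this literature: averaging over directions [12], [13] and induction on the dimension [14].

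**Table I. The two proofs when $F$ is level-bounded, the setting that the argument of [1] covers.**

| | Proof in [1] | Appendix A |
|---|---|---|
| Preparatory results | Three lemmas, one proposition | One lemma |
| Key convex inequalities | Two | One |
| Function errors in the convex analysis | Yes | No |
| LS conditions covered in Case I | One | Both |
| Level sets used in | Cases I and II | Case II |
| External recurrence lemma | [10, Lemma 11.17] | None |
| Displayed formulas | About forty | About a dozen |

### B. Our Contributions

- *A shorter proof.* Appendix A proves [1, Theorem 1], including the finiteness of the LS, from the optimality condition of the proximal step and the descent lemma. The main simplification is to use the true Lipschitz constant $L$, instead of the LS condition, in the convex analysis. This costs a term $\frac L2\|x^{i+1}-x^i\|^2$, which the nonconvex analysis has already shown to be summable.

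- *No level-boundedness.* Our proofs of the nonconvex case and of Case I do not use level sets. Case II needs bounded iterates, which is immediate when $F$ is level-bounded. Appendix B proves boundedness in general. It is needed only for problems that the argument of [1] does not reach.

*Notations.* The norm is Euclidean, and $\operatorname{prox}_{\lambda h}(x)$ is the minimizer of $h(\cdot)+\|\cdot-x\|^2/(2\lambda)$. We write $G_\lambda(x,g)=\lambda^{-1}(x-\operatorname{prox}_{\lambda h}(x-\lambda g))$ for the gradient mapping. A function is level-bounded if all its sublevel sets are bounded.

## II. APIG Framework

Section II-A recalls the conditions of [1] and states our one preparatory lemma. Section II-B states the theorem. The following assumption is in force throughout.

**Assumption 1.** The gradient $\nabla f$ is $L$-Lipschitz on $\operatorname{dom}h$, problem (1) has an optimal solution $x^\star$, and $x^0\in\operatorname{dom}h$.

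The last requirement is implicit in [1], whose constants contain $F(x^0)$.

### A. LS and Inexactness Conditions

Fix $a,b,c\ge0$, $\theta\in(0,1)$, and nonnegative sequences with $\sum_i(\eta_i^g)^2<\infty$ and $\sum_i\eta_i^f<\infty$. A *trial* at $x=x^i$ with stepsize $\lambda$ takes an approximate gradient $g$ and forms

$$
x^+=\operatorname{prox}_{\lambda h}(x-\lambda g),\qquad d=x^+-x .
$$

It also takes approximations $\tilde f$ of $f(x)$ and $\tilde f^+$ of $f(x^+)$. With $e=g-\nabla f(x)$, every trial must satisfy

$$
\|e\|^2\le(\eta_i^g)^2+(a^2\lambda^{-2}+b^2)\|d\|^2, \tag{3}
$$

$$
\max\{|\tilde f-f(x)|,\ |\tilde f^+-f(x^+)|\}\le\eta_i^f+\frac c\lambda\|d\|^2. \tag{4}
$$

Acceptance of a trial is decided by one of two LS conditions:

$$
\tilde f^++h(x^+)\le\tilde f+h(x)-\frac\theta\lambda\|d\|^2+\nu, \tag{LS1}
$$

$$
\tilde f^+\le\tilde f+\langle g,d\rangle+\frac1{2\lambda}\|d\|^2+\nu. \tag{LS2}
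$$

Here $\nu=\Upsilon(\lambda)(\eta_i^g)^2+2\eta_i^f$, where $\Upsilon(\lambda)=1/2$ if $a=b=0$, and $\Upsilon(\lambda)=1/(2\max\{a/\lambda,b\})$ otherwise. We set $\theta=1/2$ when (LS2) is used, and we require

$$
2c<\theta,\qquad a+2c<1-\theta. \tag{5}
$$

Fix $\alpha\in(0,1)$ and $0<\lambda_{\min}\le\lambda_{\max}$. Iteration $i$ starts from any stepsize in $[\lambda_{\min},\lambda_{\max}]$, such as the truncated Barzilai–Borwein stepsize of [1], and multiplies it by $\alpha$ until a trial is accepted. We denote the data of the accepted trial by $\lambda_i,g^i,e^i,d^i$, so that $x^{i+1}=x^i+d^i$. Put $\Delta_i=F(x^i)-F(x^\star)$ and

$$
\overline\lambda=\frac{2(1-\theta-a-2c)}{L+2b+1},\qquad
\underline\lambda=\min\{\lambda_{\min},\alpha\overline\lambda\},\qquad
\sigma=\frac{\theta-2c}{\lambda_{\max}} .
$$

These constants are positive by (5). The sequence $\rho_i=\Upsilon(\lambda_{\max})(\eta_i^g)^2+4\eta_i^f$ is summable.

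**Lemma 1.** *Under either LS condition, every backtracking loop is finite, $\lambda_i\in[\underline\lambda,\lambda_{\max}]$, and*

$$
\sigma\|d^i\|^2\le\Delta_i-\Delta_{i+1}+\rho_i. \tag{6}
$$

*In particular, $\sum_i\|d^i\|^2\le S:=(\Delta_0+\sum_i\rho_i)/\sigma$.*

*Proof.* See Appendix A. ∎

### B. Termination and Convergence

The framework returns $x^{N_s}$, where $N_s$ is the first index $i$ with

$$
T_i:=\frac{\|d^i\|}{\lambda_i}+\sqrt{(\eta_i^g)^2+(a^2\lambda_i^{-2}+b^2)\|d^i\|^2}\ \le\ \epsilon .
$$

A stopped run can always be continued, for instance with exact evaluations. We therefore regard $\{x^i\}$ as an infinite sequence. Let $r_i=\|x^i-x^\star\|$ and $K=(1+a)/\underline\lambda+b$.

**Theorem 1 (Complexity and Rates).** *Suppose that Assumption 1 and (5) hold, and that either LS condition is used. Then*

$$
N_s\le\frac{2}{\epsilon^2}\Big(K^2S+\sum_i(\eta_i^g)^2\Big),\qquad
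\|G_{\lambda_{N_s}}(x^{N_s},\nabla f(x^{N_s}))\|\le\epsilon .
$$

*If $f$ is convex, the following bounds hold for every $N\ge0$.*

- *Case I: Let $a=b=0$ and $\sum_i\eta_i^g<\infty$. Put $B=\sqrt{r_0^2+L\lambda_{\max}S}+2\lambda_{\max}\sum_i\eta_i^g$. Then $\overline x^N=(N+1)^{-1}\sum_{i=0}^Nx^i$ satisfies*
$$
F(\overline x^N)-F(x^\star)\le\frac{\Delta_0+B^2/(2\underline\lambda)}{N+1}.
$$

- *Case II: Let $\eta_i^g\equiv\eta_i^f\equiv0$. Then $\sup_ir_i\le R$ for a constant $R$ that depends only on the problem, the parameters, and $x^0$, and*
$$
F(x^N)-F(x^\star)\le\frac{\Delta_0+(K+L)^2R^2/\sigma}{N+1}.
$$

*Proof.* See Appendix A. ∎

Theorem 1 contains [1, Theorem 1]. It also allows (LS1) in Case I, relaxes $c\le\theta/4$ to $c<\theta/2$, and assumes no level-boundedness.

One misprint in [1] affects the comparison. For (LS2), the range of $a$ is printed there as $a<1-4c$. The stepsize threshold of [1] is positive only when $2a<1-4c$, which is (5), and the printed range cannot be kept. Indeed, take $f(x)=x^2/2$, $h=0$, $x^0=1$, $g=2$, exact function values, $a=1/2$, and $b=c=\eta_0^g=\eta_0^f=0$. Then (3) and (4) hold, but (LS2) reads $2\lambda+2\lambda^2\le2\lambda$, so no trial is ever accepted.

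## III. Case II Without Level-Boundedness

Assumption 2 of [1] asks that $f$ be level-bounded, whereas the proof there bounds the iterates by a sublevel set of $F$. This step is valid when $h$ is bounded below, but not in general. For example, let $f(x)=x^2/2$ for $|x|\le1$ and $f(x)=|x|-1/2$ otherwise, and let $h(x)=-x$. Then $f$ is level-bounded, while $F$ is minimal on all of $[1,\infty)$.

If that assumption is read as a condition on $F$, Appendix A alone proves the theorem of [1]. The next result covers the assumption as printed, and in fact removes it. We have not found it in the literature.

**Proposition 1 (Finite Length).** *Let $F$ be a proper convex function on $\mathbb R^n$ with a minimizer $x^\star$, and let $\sigma,M>0$. Suppose that points $x^i\in\operatorname{dom}F$, steps $d^i=x^{i+1}-x^i$, and subgradients $v^{i+1}\in\partial F(x^{i+1})$ satisfy*

$$
F(x^{i+1})\le F(x^i)-\sigma\|d^i\|^2,\qquad\|v^{i+1}\|\le M\|d^i\|\qquad(i\ge0). \tag{7}
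$$

*Then $\sum_i\|d^i\|\le C(\|x^0-x^\star\|+\|d^0\|)$, where $C$ depends only on $n$ and $\sigma/M$.*

*Proof.* See Appendix B. ∎

As a by-product, the iterates in Case II converge. Moreover, (15) below makes the nonincreasing sequence $\{\Delta_i\}$ summable, so $\Delta_N=o(1/N)$.

## IV. Conclusion

The guarantees of the APIG framework follow from two inequalities: the descent estimate (6), which absorbs the LS and the function errors, and the convex estimate (12), which involves neither. Level-boundedness serves only to give a simple value of $R$ in Case II. The general value supplied by Proposition 1 grows very rapidly with $n$, and we have not tried to optimize it.

## Appendix A. Proof of Lemma 1 and Theorem 1

Every trial satisfies two standard inequalities. The optimality condition $-g-d/\lambda\in\partial h(x^+)$ gives

$$
h(x^+)\le h(y)+\langle g+d/\lambda,\ y-x^+\rangle\quad\text{for all }y, \tag{8}
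$$

and the descent lemma on the convex set $\operatorname{dom}h$ gives

$$
f(x^+)\le f(x)+\langle\nabla f(x),d\rangle+\tfrac L2\|d\|^2. \tag{9}
$$

### A. Proof of Lemma 1

Consider the inequality

$$
\tilde f^+-\tilde f-\langle g,d\rangle\le\frac{1-\theta}{\lambda}\|d\|^2+\nu. \tag{10}
$$

For $\theta=1/2$ it is (LS2). For any $\theta$, adding (8) with $y=x$ turns it into (LS1). Thus, whichever condition is used, a trial satisfying (10) is accepted, and an accepted trial satisfies (LS1).

By definition, $\Upsilon=\Upsilon(\lambda)$ satisfies $\Upsilon\cdot(a^2\lambda^{-2}+b^2)\le(a/\lambda+b)/2$ and $1/(4\Upsilon)\le(a/\lambda+b+1)/2$. Young's inequality and (3) therefore give

$$
\|e\|\|d\|\le\Upsilon\|e\|^2+\frac{\|d\|^2}{4\Upsilon}\le\Upsilon\cdot(\eta_i^g)^2+\Big(\frac a\lambda+b+\frac12\Big)\|d\|^2 .
$$

By (4) and (9), the left side of (10) is at most

$$
\|e\|\|d\|+2\eta_i^f+\Big(\frac{2c}\lambda+\frac L2\Big)\|d\|^2\le\nu+\Big(\frac{a+2c}\lambda+\frac{L+2b+1}2\Big)\|d\|^2 .
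$$

Hence every trial with $\lambda\le\overline\lambda$ is accepted, and backtracking ends with $\lambda_i\ge\underline\lambda$. Inserting (4) into (LS1) gives (6), since $\Upsilon$ is nondecreasing. Summing (6) gives the last claim. ∎

### B. Nonconvex Case

By (3) and $\lambda_i\ge\underline\lambda$,

$$
\|d^i\|/\lambda_i+\|e^i\|\le T_i\le\eta_i^g+K\|d^i\|. \tag{11}
$$

The proximal mapping is nonexpansive, so $\|G_{\lambda_i}(x^i,\nabla f(x^i))\|$ is at most the left side of (11). The right side gives $\sum_iT_i^2\le2\sum_i(\eta_i^g)^2+2K^2S$. Since $T_i>\epsilon$ for all $i<N_s$, both claims follow. ∎

### C. Convex Cases

Add (8) with $y=x^\star$, (9), and the convexity inequality $f(x^i)\le f(x^\star)+\langle\nabla f(x^i),x^i-x^\star\rangle$. The result is

$$
\Delta_{i+1}\le\langle e^i+d^i/\lambda_i,\ x^\star-x^{i+1}\rangle+\tfrac L2\|d^i\|^2. \tag{12}
$$

**Case I.** Here $\|e^i\|\le\eta_i^g$. Multiply (12) by $2\lambda_i$ and use $2\langle d^i,x^\star-x^{i+1}\rangle=r_i^2-r_{i+1}^2-\|d^i\|^2$ to obtain

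$$
r_{i+1}^2+2\underline\lambda\,\Delta_{i+1}\le r_i^2+2\lambda_{\max}\eta_i^g\,r_{i+1}+L\lambda_{\max}\|d^i\|^2. \tag{13}
$$

Let $A=r_0^2+L\lambda_{\max}S$, $E=2\lambda_{\max}\sum_i\eta_i^g$, and $r=\max_{0\le k\le N}r_k$. Summing (13) gives

$$
r_k^2+2\underline\lambda\sum_{i=1}^k\Delta_i\le A+Er\qquad(0\le k\le N). \tag{14}
$$

In particular $r^2\le A+Er$. Hence $r\le\sqrt A+E=B$, and so $A+Er\le B^2$. Now (14) with $k=N$ gives $\sum_{i=0}^N\Delta_i\le\Delta_0+B^2/(2\underline\lambda)$, and Jensen's inequality finishes the proof. ∎

**Case II.** Here $\rho_i\equiv0$, so $\{\Delta_i\}$ is nonincreasing by (6). Let $R\ge\sup_ir_i$ be finite. By (11), (12), and $\|d^i\|\le2R$,

$$
\Delta_{i+1}\le(K+L)R\,\|d^i\|. \tag{15}
$$

With $Q=\Delta_0+(K+L)^2R^2/\sigma$, inequalities (6) and (15) yield

$$
\Delta_i\Delta_{i+1}=\Delta_{i+1}^2+\Delta_{i+1}(\Delta_i-\Delta_{i+1})\le Q(\Delta_i-\Delta_{i+1}).
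$$

If $\Delta_N=0$, there is nothing to prove. Otherwise $1/\Delta_{i+1}\ge1/\Delta_i+1/Q$ for $i<N$. Since $1/\Delta_0\ge1/Q$, we get $\Delta_N\le Q/(N+1)$.

It remains to supply $R$. If $F$ is level-bounded, take the diameter of $\{x:F(x)\le F(x^0)\}$. Otherwise, note that $v^{i+1}=\nabla f(x^{i+1})-g^i-d^i/\lambda_i$ lies in $\partial F(x^{i+1})$ and has norm at most $(K+L)\|d^i\|$ by (11). Proposition 1 and (6) then allow $R=r_0+C(r_0+\sqrt{\Delta_0/\sigma})$. ∎

## Appendix B. Proof of Proposition 1

We first prove a geometric lemma, and then apply it to a rescaled subsequence of the iterates. Nothing from Appendix A is used.

### A. A Lemma on Successive Cuts

**Lemma 2.** *For each $n$ and $\gamma\in(0,1]$ there is $\kappa_n>0$ with the following property. For $j=0,\dots,q$, let $z_j\in\mathbb R^n$, let $\ell_j>0$, and let $\phi_j$ be an affine function with unit gradient $u_j$. Suppose that*

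$$
\|z_{j+1}-z_j\|\le\ell_j\ \ (j<q),\qquad\phi_j(z_j)\ge\gamma\ell_j,\qquad\phi_j(z_k)\le0\ \ (k>j). \tag{16}
$$

*Then $\max_{j,k}\phi_j(z_k)\ge\kappa_n\sum_j\ell_j$.*

If all $u_j$ were equal, the claim would follow by telescoping. The proof forms nonnegative combinations of the $\phi_j$ whose gradients are nearly equal.

*Proof.* For a nonempty interval $I$ of indices, put $\ell(I)=\sum_{j\in I}\ell_j$ and $D(I)=\max_{j,k\in I}\phi_j(z_k)>0$. Call $I$ *$(m,\delta)$-flat* if all $u_j$ with $j\in I$ lie within distance $\delta$ of one subspace of dimension at most $m$.

We construct $\delta_m\in(0,1/2]$ and $\kappa_m\in(0,\gamma]$, depending only on $m$ and $\gamma$, such that $D(I)\ge\kappa_m\ell(I)$ for every $(m,\delta_m)$-flat $I$. The case $m=n$ is the lemma. For $m=0$, take $\delta_0=1/2$ and $\kappa_0=\gamma$; no interval is then flat.

For $1\le m\le n$, write $\delta=\delta_{m-1}$ and $\kappa=\kappa_{m-1}$, and set

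$$
\beta=\frac{(\kappa\delta/32)^m}{m!},\qquad\kappa_m=\frac{\kappa\beta}{32},\qquad\delta_m=\frac{\kappa_m}2\le\frac\delta2 .
$$

Let the $u_j$ with $j\in I$ lie within $\delta_m$ of an $m$-dimensional subspace $V$, and let $P$ be the orthogonal projection onto $V$. Call an interval *thin* if it is $(m-1,\delta)$-flat.

*Step 1: Blocks.* Scan $I$ from left to right, closing a block as soon as it is not thin. This leaves a thin or empty remainder. If the remainder carries at least half of $\ell(I)$, then $D(I)\ge\kappa\ell(I)/2$ by induction, and we are done. We may thus assume that the blocks carry at least half of $\ell(I)$.

Each block $J$ consists of a thin or empty interval followed by one index. One of these two parts carries at least half of $\ell(J)$. By induction or by (16), we have $\phi_j(z_k)\ge\kappa\ell(J)/2$ for some $j,k\in J$. Fix such a pair and define

$$
y_J=z_k,\qquad\Psi_J=\tfrac12\phi_j+\tfrac\kappa8\operatorname{conv}\big(\{0\}\cup\{\phi_l:l\in J\}\big).
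$$

Each $\psi\in\Psi_J$ is a nonnegative combination of the $\phi_l$, $l\in J$, of total weight at most one. For these $l$ we have $\phi_l(y_J)\ge-\|y_J-z_l\|\ge-\ell(J)$. Consequently,

$$
\psi(y_J)\ge\tfrac\kappa8\ell(J),\qquad\psi(z_l)\le0\ \ (l>\max J),\qquad\psi(z_l)\le D(I)\ \ (l\in I). \tag{17}
$$

Moreover, $\|\nabla\psi\|\le1$ and $\|\nabla\psi-P\nabla\psi\|\le\delta_m$.

*Step 2: A common direction.* Since $J$ is not thin and $\delta_m\le\delta/2$, we can successively choose $m$ vectors $Pu_l$, $l\in J$, each at distance more than $\delta/2$ from the span of its predecessors. Together with $0$, they span a simplex in $V$ of volume at least $(\delta/2)^m/m!$.

The set $W_J=\{P\nabla\psi:\psi\in\Psi_J\}$ thus has volume at least $(\kappa\delta/16)^m/m!$. It lies in the unit ball of $V$, whose volume is at most $2^m$, so it fills at least a fraction $\beta$ of that ball. Averaging over the ball gives a point $w$ such that the blocks $J_1<\dots<J_p$ with $w\in W_{J_s}$ satisfy $\sum_s\ell(J_s)\ge\beta\ell(I)/2$.

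*Step 3: Telescoping.* Choose $\psi_s\in\Psi_{J_s}$ with $P\nabla\psi_s=w$, and write $y_s=y_{J_s}$. Then $\|\nabla\psi_s-\nabla\psi_p\|\le2\delta_m$. For $s<p$, (17) gives $\psi_s(y_s)-\psi_s(y_{s+1})\ge\kappa\ell(J_s)/8$, and hence

$$
\psi_p(y_s)-\psi_p(y_{s+1})\ge\tfrac\kappa8\ell(J_s)-2\delta_m\|y_s-y_{s+1}\| .
$$

Add these inequalities to $\psi_p(y_p)\ge\kappa\ell(J_p)/8$. Since $\sum_{s<p}\|y_s-y_{s+1}\|\le\ell(I)$, we obtain

$$
D(I)\ge\psi_p(y_1)\ge\Big(\frac{\kappa\beta}{16}-2\delta_m\Big)\ell(I)=\kappa_m\ell(I).\qquad∎
$$

### B. Application to the Iterates

Translate so that $x^\star=0$. Let $i_0<i_1<\cdots$ be the indices $i\ge1$ with $\|d^i\|>\|d^{i-1}\|/2$; the list may be finite. Put $z_j=x^{i_j}$ and $\ell_j=2\|d^{i_j}\|$. At every other index the step length at least halves, so

$$
\sum_i\|d^i\|\le2\|d^0\|+\sum_j\ell_j,\qquad\|z_0\|\le\|x^0\|+2\|d^0\|,\qquad\|z_{j+1}-z_j\|\le\ell_j. \tag{18}
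$$

If the list is empty, the first inequality already proves the proposition.

For $i=i_j$ we have $F(x^{i+1})<F(x^i)$, so $v^i\ne0$ and $z_j\ne0$. Define

$$
\phi_j(x)=\frac{\langle v^i,x-x^i\rangle+F(x^i)-F(x^{i+1})}{\|v^i\|}.
$$

By convexity, $\phi_j(x)\le(F(x)-F(x^{i+1}))/\|v^i\|$. Thus $\phi_j$ is nonpositive at $0$ and at every $z_k$ with $k>j$. By (7),

$$
\phi_j(z_j)\ge\frac{\sigma\|d^i\|^2}{M\|d^{i-1}\|}\ge\frac{\sigma}{4M}\,\ell_j .
$$

Now rescale by the running maximum $R_j=\max_{k\le j}\|z_k\|$:

$$
\hat z_j=z_j/R_j,\qquad\hat\ell_j=2\ell_j/R_j,\qquad\hat\phi_j(x)=\phi_j(R_jx)/R_j .
$$

Each $\hat\phi_j$ has unit gradient, and the three conditions in (16) hold with $\gamma=\min\{1,\sigma/(8M)\}$:

- Since $R_j\le R_{j+1}\le R_j+\ell_j$, we have $\|\hat z_{j+1}-\hat z_j\|\le(\ell_j+R_{j+1}-R_j)/R_{j+1}\le\hat\ell_j$.
- We have $\hat\phi_j(\hat z_j)=\phi_j(z_j)/R_j\ge\gamma\hat\ell_j$.
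- For $k>j$, the point $R_j\hat z_k$ lies on the segment $[0,z_k]$, so $\hat\phi_j(\hat z_k)\le0$.

On the other hand, $\hat\phi_j(0)\le0$ gives $\hat\phi_j(\hat z_k)\le\|\hat z_k\|\le1$ for all $j,k$. Applying Lemma 2 to every finite initial segment yields $\sum_j\ell_j/R_j\le t:=1/(2\kappa_n)$.

Since $R_{j+1}\le R_j(1+\ell_j/R_j)$, it follows that $R_j\le\exp(t)\|z_0\|$ for all $j$. Hence $\sum_j\ell_j\le t\exp(t)\|z_0\|$, and (18) completes the proof. ∎
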